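\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ECC}{\mathsf{ECC}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\Chk}{\mathsf{Check}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}

\title{Quantum Interactive Codes Without Shared Entanglement\\ Resilient to $\frac13$ Adversarial Corruption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
An interactive code lets two parties hold a conversation over a channel on which an adversary corrupts a constant fraction of the symbols. For quantum conversations, Brassard, Nayak, Tapp, Touchette and Unger (FOCS 2014) showed that the optimal fraction is $\frac12$ when the parties share entanglement in advance. In the plain model, where they share nothing, the same work achieved $\frac16$ and left the optimal value undetermined.

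We show that it is exactly $\frac13$. For every $\epsilon>0$, every quantum protocol can be simulated with constant rate, constant alphabet size and exponentially small error against a fully quantum adversary who corrupts a $\frac13-\epsilon$ fraction of the communication. In the other direction, no code with a fixed speaking order can even swap two qubits once a third of the communication may be corrupted.

The value $\frac13$ is due to no-cloning. For exchanging classical strings over the same channel, we show that the threshold is $\frac12$.
\end{abstract}

\tableofcontents

\section{Introduction}

Alice and Bob each hold a quantum system, and they want to run a protocol on these systems by passing qubits back and forth. Their only link is a channel on which an adversary, Eve, may tamper with a constant fraction of the transmissions. The classical version of this task is the subject of \emph{interactive coding}, which began with Schulman~\cite{Schulman96}. For a fixed speaking order and a large constant alphabet, Braverman and Rao~\cite{BR11} showed that the largest tolerable fraction of errors is $\frac14$.

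The quantum version was introduced by Brassard, Nayak, Tapp, Touchette and Unger~\cite{BNTTU19}. Its new difficulty is that a quantum message cannot be copied, so a message that Eve takes cannot be sent again. Their solution is to teleport every message, which leaves only classical data exposed. Given EPR pairs shared in advance, they tolerate a $\frac12-\epsilon$ fraction of errors, and this is optimal. In the \emph{plain model} the parties share nothing, and the EPR pairs must themselves cross the noisy channel. There the scheme of~\cite{BNTTU19} tolerates $\frac16-\epsilon$. This leaves a basic question:

\begin{center}
\emph{How much corruption can a quantum conversation survive if the parties share nothing in advance?}
\end{center}

We show that the answer is $\frac13$. It exceeds the classical $\frac14$, even though the task is harder. The reason is that Eve cannot look at a quantum symbol for free: reading it is one way of corrupting it.

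Our starting point is the idea with which Gupta, Kalai and Zhang~\cite{GKZ22} passed the $\frac12$ erasure barrier of one-way binary codes. The receiver only list-decodes what he hears. Traffic in the reverse direction, although it is itself under attack, removes the ambiguity. Each step is repeated chunk after chunk, so that a chunk either makes progress or is expensive for the adversary. We use this idea against a different one-way barrier, the one imposed by no-cloning.

\subsection{Our Results}

We use the quantum error model of~\cite{BNTTU19}, which is recalled in Section~\ref{sec:model}. An adversary of \emph{weight} $w$ may keep quantum memory and may choose the $w$ rounds that she corrupts adaptively, or even in superposition. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a constant $q$ for which the following holds. Every quantum protocol of length $n$ can be simulated in the plain model by $N=O_\epsilon(n)$ alternating messages of dimension $q$, with error at most $2^{-N}$ against every adversary of weight at most $(\frac13-\epsilon)N$.
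\end{theorem}

The constant $\frac13$ is optimal, whatever the rate and the alphabet.

\begin{theorem}\label{thm:imposs}
Every $N$-round code in the plain model that swaps a qubit of Alice with a qubit of Bob has error at least $\frac14$ against some adversary of weight at most $\lceil N/3\rceil$. This holds for every alphabet size and every fixed speaking order.
\end{theorem}

The attack behind Theorem~\ref{thm:imposs} needs inputs that cannot be copied. For classical inputs one can go further.

\begin{theorem}\label{thm:classical}
For every $\epsilon>0$, Alice and Bob can exchange $n$-bit strings in the plain model with $N=O_\epsilon(n)$ messages of constant dimension, with error at most $2^{-N}$ against every adversary of weight at most $(\frac12-\epsilon)N$. No code achieves error less than $\frac12$ against weight $N/2$.
\end{theorem}

\subsection{Related Work}

Two lines of research are closest to ours: interactive coding, and quantum error correction against adversaries.

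\subsubsection{Interactive Coding}

Tree codes are due to Schulman~\cite{Schulman96}. Franklin, Gelles, Ostrovsky and Schulman~\cite{FGOS15} used a shared secret key to turn almost all errors into erasures, and so reached resilience $\frac12$. The paradigm of first list-decoding and then decoding uniquely was developed in~\cite{GH14,EKS20}. It was combined with adversarially erased feedback in~\cite{GKZ22}, and with limited noiseless feedback in~\cite{GGZ23}. All these works concern classical channels.

For quantum protocols, \cite{BNTTU19} combined tree codes, the method of~\cite{FGOS15}, teleportation, and a way of undoing gates that were applied by mistake. The last layer of our protocol is a version of their method. We prove it in full because our parties never agree on when the simulation begins, so we cannot use their theorem as a black box. Leung, Nayak, Shayeghi, Touchette, Yao and Yu~\cite{LNSTYY18} studied the plain model at the other extreme of low noise and rate close to $1$. We know of no published resilience above $\frac16$ for this model. Section~\ref{sec:simple} explains why known tools suggest $\frac14$, and why they stop there.

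\subsubsection{Quantum Codes Against Adversaries}

Exact quantum codes correct at most a $\frac14$ fraction of errors. Cr\'epeau, Gottesman and Smith~\cite{CGS05} showed that approximate codes reach $\frac12$. Bergamaschi, Golowich and Gunn~\cite{BGG24} achieved this with constant rate and alphabet, using quantum list decoding~\cite{LS08}. By no-cloning, one-way codes cannot pass $\frac12$ even for erasures. Two-way classical communication is known to help in distilling entanglement~\cite{BDSW96,BDS97,AG06}, but these works take that communication to be noiseless.

We borrow several standard tools. Pruning a list with an authentication tag goes back to Langberg~\cite{Langberg04}. Accepting a message when enough of its many tags are valid goes back to Rabin and Ben-Or~\cite{RB89}, and is also used in~\cite{CGS05}. Our entanglement tests are the hashing checks of~\cite{BDSW96}, analyzed as by Lo and Chau~\cite{LC99}.

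\section{Technical Overview}

This section is informal, and the proofs do not rely on it. We write $\delta N$ for Eve's budget and suppress all $\epsilon$'s.

\subsection{A Simpler Route to $1/4$}\label{sec:simple}

The scheme of~\cite{BNTTU19} has two phases. First, Alice sends halves of EPR pairs in a quantum code that corrects a fraction $\rho$ of errors. Second, the parties run the simulation that uses shared entanglement. Eve may spend her whole budget on either phase, so the first needs $\delta N/\rho$ rounds and the second needs $2\delta N$. Exact codes have $\rho=\frac14$, which gives $\delta=\frac16$. Approximate codes have $\rho=\frac12$, and the same arithmetic gives $\delta=\frac14$. No one-way code has a larger $\rho$.

\subsection{Improving $1/4$ to $1/3$}

To reach $\frac13$, the first phase must take only $\delta N$ rounds when there is no noise. Eve could corrupt all of a phase that short. We therefore give it no fixed end.

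\paragraph{From lists to unique messages.}
Every symbol, in both directions, carries a fresh random key. If Eve leaves a round alone, both parties know its key and she does not. We divide time into a constant number of blocks. In each block, each party sends a message together with one authentication tag for \emph{every earlier round}. The receiver list-decodes, which works even when almost all of the block is corrupted. He accepts a candidate if more than $\delta N$ of its tags are valid.

Eve can produce valid tags only for rounds that she paid for, so her candidates are rejected. The true message is accepted as soon as more than $\delta N$ earlier rounds were untouched. Half of these keys came from the receiver himself. This feedback is why $\delta N$ untouched rounds suffice, rather than $2\delta N$.

\paragraph{Entanglement by feedback.}
In every block Alice also sends bare halves of EPR pairs. Later she sends data with which Bob can test them position by position, and he replies with the positions that survived. A small fraction of surviving positions is enough, whereas a one-way code would need a majority. Both messages are repeated until they get through.

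\paragraph{Starting at different times.}
Bob obtains the entanglement before Alice does, and he cannot know when she will. So we index the teleportations by physical time. A party who joins late performs all the missed teleportations at once and does nothing else for those rounds. A tree code then brings the other party up to date. To stall any of these steps, Eve must corrupt at least one of the two directions.

\paragraph{The accounting.}
Setting up authentication uses $\delta N$ untouched rounds. Apart from that, each corruption wastes at most two rounds. Progress is therefore guaranteed if $\delta+2\delta<1$.

\paragraph{Superposition attacks.}
An adversary who chooses her rounds in superposition is a signed sum of at most $3^N$ adversaries who each attack a fixed set of rounds. With a large constant alphabet, the error against each of these is small enough to absorb the factor $3^N$.

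\subsection{Discussion}

Both terms of $\delta+2\delta$ are necessary. During the first $\delta N$ rounds Alice may be talking to Eve rather than to Bob, so she cannot yet release her qubit. After that, each party must speak for more than $\delta N$ rounds, or Eve silences that party. Section~\ref{sec:imposs} turns this into a proof.

As in~\cite{BNTTU19}, our alphabet depends on $\epsilon$ and our decoding is not computationally efficient. We do not determine the threshold for a channel that carries single qubits, or for an adaptive speaking order. Theorem~\ref{thm:classical} has cost linear in the length of the inputs. We leave open whether resilience $\frac12$ is possible for classical inputs at a cost linear in the length of the protocol.

\section{Preliminaries and Definitions}

\paragraph{Notation.}
\begin{itemize}
\item $[n]=\{1,\dots,n\}$, and logarithms are base $2$.
\item $\|\cdot\|$ is the operator norm. Trace distance is half the trace norm.
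\item Pauli operators on $s$ qubits are identified, up to phase, with \emph{labels} in $\bbF_2^{2s}$. We write their product additively.
\item The symbol $\bot$ denotes an erasure.
\end{itemize}

\subsection{Classical Codes}

\begin{lemma}\label{lem:gv}
Let $c,\beta>0$, and let $\Lambda$ be an alphabet with $|\Lambda|^\beta\ge 2^{c+1}$. For every $\ell$, any set of at most $2^{c\ell}$ messages can be encoded in $\Lambda^\ell$ so that distinct codewords agree in at most $\beta\ell$ positions.
\end{lemma}

\begin{proof}
Choose codewords greedily. Each one rules out at most $2^\ell|\Lambda|^{(1-\beta)\ell}$ words, so we obtain at least $|\Lambda|^{\beta\ell}2^{-\ell}\ge2^{c\ell}$ of them.
\end{proof}

\begin{lemma}\label{lem:list}
Suppose that distinct codewords of length $\ell$ agree in at most $\ell/(2k^2)$ positions. Then fewer than $2k$ codewords agree with any given word in at least $\ell/k$ positions.
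\end{lemma}

\begin{proof}
The agreement sets of $2k$ such codewords would cover at least $2\ell-\binom{2k}{2}\frac{\ell}{2k^2}>\ell$ positions.
\end{proof}

\begin{theorem}[Tree codes~\cite{Schulman96}]\label{thm:tree}
For every finite alphabet $\Sigma$ and every $\gamma>0$, there are a finite alphabet $\Gamma$ and a map $\TC$ from nonempty strings over $\Sigma$ to $\Gamma$ with the following property. If $u,v\in\Sigma^s$ first differ at position $i$, then $\TC(u_{\le l})=\TC(v_{\le l})$ for at most $\gamma(s-i+1)$ indices $l\in\{i,\dots,s\}$.
\end{theorem}

\subsection{Checking EPR Pairs}\label{sec:epr}

Let Alice and Bob hold $s$ pairs of qubits, with $s$ even. The \emph{Bell basis} consists of the states $\ket{\Phi_e}$, obtained from $s$ EPR pairs by applying the Pauli with label $e$ on Bob's side. For a Clifford unitary $G$ on $s$ qubits, the procedure $\Chk_G$ is as follows. Alice applies the complex conjugate of $G$, Bob applies $G$, and both measure their last $s/2$ qubits in the computational basis. The XOR of their outcomes is the \emph{syndrome}. We use the following standard facts; see~\cite{BDSW96}.
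\begin{itemize}
\item The two unitaries map $\ket{\Phi_e}$ to $\ket{\Phi_{G(e)}}$ up to phase, where $e\mapsto G(e)$ is a linear bijection. The syndrome is the $X$-part of $G(e)$ on the measured pairs. The other $s/2$ pairs are left in the Bell state given by their part of $G(e)$.
\item If $e\ne0$ and $G$ is uniformly random, then $G(e)$ is uniform among nonzero labels. So the syndrome is zero with probability at most $2^{-s/2}$.
\item If Alice knows the label of a Bell state, she can turn it into EPR pairs by applying a Pauli on her side.
\end{itemize}

\begin{lemma}\label{lem:qgv}
Let $r>10$ be even, and group $rm$ pairs into $m$ positions of $r$ pairs each. There is a Clifford $G^*$ under which all labels supported on at most $m/10$ positions have distinct syndromes.
\end{lemma}

\begin{proof}
At most $2^m4^{rm/5}$ nonzero labels are supported on at most $m/5$ positions. For a random $G$, the probability that one of them has syndrome zero is at most $2^{m+2rm/5-rm/2}<1$. The claim follows by linearity.
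\end{proof}

\subsection{Quantum Interactive Codes}\label{sec:model}

\begin{definition}[Quantum Protocol]
A protocol of length $n$ acts on Alice's register $A$, Bob's register $B$ and a message qubit $C$. It consists of unitaries $U_1,\dots,U_n$, where $U_i$ acts on $AC$ for odd $i$ and on $BC$ for even $i$. We require that $C$ starts and ends in $\ket0$. That is, there are an input space $\cH\subseteq\cH_A\otimes\cH_B$ and an isometry $U:\cH\to\cH_A\otimes\cH_B$ with $U_n\cdots U_1(v\otimes\ket0)=Uv\otimes\ket0$ for all $v\in\cH$.
\end{definition}

Any protocol can be put in this form by adding ancillas, deferring measurements, and swapping $C$ into an ancilla at the end.

\begin{definition}[Code in the Plain Model]
A code has $N$ rounds and a fixed speaking order. In round $t$ the speaker sends a register $M_t$ of dimension $q$. The parties may perform any local operations and toss private coins. Apart from their inputs, they start with no shared entanglement and no shared randomness.
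\end{definition}

\begin{definition}[Adversary]
An adversary is a sequence of isometries $V_t:M_t\otimes E_{t-1}\to M_t\otimes E_t$, where $E_t$ is her finite-dimensional memory. Expand $V_t=\sum_{P}P\otimes K_{t,P}$ in the (generalized) Pauli basis of $M_t$. For a sequence $\mathbf P=(P_1,\dots,P_N)$, put
\[
K_{\mathbf P}=K_{N,P_N}\cdots K_{1,P_1},\qquad \supp\mathbf P=\{t:P_t\neq I\}.
\]
The adversary has \emph{weight at most $w$} if $K_{\mathbf P}=0$ whenever $|\supp\mathbf P|>w$. She is \emph{static with set $S$} if she does not act on $M_t$ for any $t\notin S$.
\end{definition}

A static adversary has weight at most $|S|$. Any adversary who decides from her memory whether to touch each round, and never touches more than $w$ rounds, has weight at most $w$.

\begin{definition}[Error]
Let $\psi$ be a joint state of $\cH$, the adversary's initial memory $E_0$ and a reference system $R$. The error of a code for $U$ against an adversary is the supremum, over $\psi$, of the trace distance between the final state of $ABR$ and $U(\Tr_{E_0}\psi)U^\dagger$.
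\end{definition}

We now show that it is enough to defeat static adversaries. We need the continuity of Stinespring dilations~\cite{KSW08}: if two channels are at distance at most $\xi$ in the diamond norm, then any dilation of the first is within $\sqrt\xi$ in operator norm of some dilation of the second, after enlarging the environment if necessary.

\begin{lemma}\label{lem:static}
Suppose that an $N$-round code for an isometry $U$, with $N\ge6$, has error at most $2^{-6N}$ against every static adversary with $|S|\le w$. Then it has error at most $2^{-N}$ against every adversary of weight at most $w$.
\end{lemma}

\begin{proof}
Purify the parties' operations. Let $W_{\mathbf P}$ be the isometry they implement when the fixed Pauli $P_t$ is applied in each round $t$. The whole execution is then the isometry $W=\sum_{\mathbf P}W_{\mathbf P}\otimes K_{\mathbf P}$ on $\cH\otimes E_0$. Let $W_S$ be the part of this sum with $\supp\mathbf P\subseteq S$. By inclusion--exclusion and the bound on the weight,
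\[
W=\sum_{|S'|\le w}\ \sum_{S\subseteq S'}(-1)^{|S'\setminus S|}\,W_S .
\]
This sum has at most $3^N$ terms.

The operator $W_S$ describes the execution in which $V_t$ is replaced by $I\otimes K_{t,I}$ for each $t\notin S$. The operator $K_{t,I}=q^{-1}\Tr_{M_t}V_t$ is a contraction, so we can extend it to the isometry $K_{t,I}\otimes\ket0+(I-K_{t,I}^\dagger K_{t,I})^{1/2}\otimes\ket1$ using a fresh flag. This gives a static adversary with set $S$, and $W_S$ is her execution projected onto all flags being $0$.

If $|S|\le w$, the channel from $\cH\otimes E_0$ to $AB$ that she induces is within $2\cdot2^{-6N}$ in diamond norm of the channel that applies $U$ and discards $E_0$. Every dilation of the latter has the form $U\otimes J$. Apply~\cite{KSW08}, and then project the environment back onto the original one with all flags $0$. We obtain an operator $J_S$ with $\|W_S-U\otimes J_S\|\le\sqrt2\cdot2^{-3N}$.

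Summing, there is an operator $J$ with $\|W-U\otimes J\|\le\zeta$, where $\zeta=\sqrt2\,(3/8)^N$. Since $W$ is an isometry, $\|J^\dagger J-I\|\le3\zeta$. For every $\psi$, the operators $W\psi W^\dagger$ and $(U\otimes J)\psi(U\otimes J)^\dagger$ differ by at most $3\zeta$ in trace norm. The marginal of the second on $ABR$ is $U\Tr_{E_0}[J^\dagger J\psi]U^\dagger$, which is within $3\zeta$ of the ideal state in trace norm. So the error is at most $3\zeta\le2^{-N}$.
\end{proof}

\section{Quantum Interactive Codes Resilient to $1/3$ Corruption}\label{sec:main}

\subsection{Protocol Outline}

Alice speaks in the odd rounds and Bob in the even rounds. Rounds $2s-1$ and $2s$ form the $s$-th \emph{exchange}, and $L$ consecutive exchanges form a \emph{block}. Three layers run at the same time, on separate parts of each transmitted symbol.
\begin{enumerate}
\item The first layer tries to deliver one authenticated classical message per block in each direction.
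\item The second layer uses these messages to distill EPR pairs. A party who holds its halves of them is called \emph{ready}.
\item The third layer uses the EPR pairs to simulate the given protocol.
\end{enumerate}

We first describe the bookkeeping for the third layer, which follows~\cite{BNTTU19}.

\paragraph{Actions and logs.}
Put $U_i=I$ for all integers $i\notin[n]$. Alice's gate number $c$ is $U_{2c-1}$, and Bob's is $U_{2c}$. Each party keeps a counter, initially $0$. An \emph{action} is either $\idle$ or a pair $(\pm,P)$, where $P$ is a one-qubit Pauli. A party with counter $c$ performs it as follows.
\begin{itemize}
\item For $(+,P)$, it applies $P$ to $C$, applies its gate number $c+1$, and increments the counter.
\item For $(-,P)$, it applies $P$ to $C$, applies the inverse of its gate number $c$, and decrements the counter.
\end{itemize}
In each round the speaker performs an action and then teleports $C$ to the other party. No correction is made, so the teleportation applies to $C$ a Pauli $\sigma$ known to the speaker. The pair (action, $\sigma$) is the next entry of the speaker's \emph{log}. Entries lie in a set $\Sigma$ of size $36$.

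\paragraph{The stack.}
A pair of logs determines a \emph{stack} and a Pauli $F$, called the \emph{frame}. Initially the stack is empty and $F=0$. An $\idle$ action changes neither. Suppose that party $X$ performs $(\tau,P)$, where $\tau$ is a sign.
\begin{itemize}
\item If $P=F$ and the top entry has the form $(X,-\tau,P')$, pop it and set $F\gets P'$.
\item Otherwise, push $(X,\tau,P+F)$ and set $F\gets0$.
\end{itemize}
After each teleportation, set $F\gets F+\sigma$.

The \emph{ideal stack} is the infinite sequence $(\text{Alice},+,0),(\text{Bob},+,0),(\text{Alice},+,0),\dots$. Let $g$ be the length of the longest initial segment on which the stack agrees with it. Let $b$ be the number of entries above this segment. The \emph{prescribed action} is defined as follows.
\begin{itemize}
\item If $b>0$ and the top entry is $(X,\tau,P')$, then $X$ should perform $(-\tau,F)$.
\item If $b=0$, the party named in entry $g+1$ of the ideal stack should perform $(+,F)$.
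\end{itemize}
In both cases the other party should perform $\idle$.

\subsection{Formal Protocol}

We may assume $\epsilon<\frac13$. Set
\[
k=\lceil5/\epsilon\rceil,\qquad \eta=1/k,\qquad \gamma=\epsilon/16,\qquad \nu=\epsilon\gamma/24 .
\]
Let $L$ be the least multiple of $k$ with $kL\ge2(n+2)/\epsilon$. There are $k$ blocks, $T=kL$ exchanges and $N=2T$ rounds. Put $m=\eta L=N/(2k^2)$. We choose the remaining objects in the following order. All alphabet sizes depend only on $\epsilon$.
\begin{enumerate}
\item $\TC$ is a tree code for $\Sigma$ and $\gamma$, with alphabet $\Gamma$. We regard $\Gamma$ as a subset of a field $\bbK$ of characteristic $2$ with $|\bbK|^\nu\ge2^8$.
\item $r$ is an even integer with $r\ge400k^2$ and $r\ge4k^2(1+2\log|\bbK|)$. The Clifford $G^*$ is given by Lemma~\ref{lem:qgv}.
\item The messages of Layer 2 below have $O_\epsilon(N)$ bits. $\Enc$ encodes them in $\bbF^N$ with pairwise agreement at most $\eta N$. Here $\bbF$ is a field large enough for Lemma~\ref{lem:gv}, with $|\bbF|^\eta\ge2^{10}$.
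\item $\ECC$ encodes a message together with a vector in $\bbF^N$ as $L$ symbols, with pairwise agreement at most $L/(2k^2)$. It exists by Lemma~\ref{lem:gv}.
\end{enumerate}

\begin{framed}
\begin{center}\textbf{Protocol 1: Quantum Interactive Code Resilient to $\frac13-\epsilon$ Corruption}\end{center}

\noindent Each transmitted symbol is the tensor product of the parts listed below. Classical parts are prepared and measured in the computational basis.

\medskip\noindent\textbf{Layer 1: Authenticated messages.}
\begin{enumerate}
\item In round $t$, the speaker draws and sends a uniformly random key. It consists of one pair $(\alpha,\beta)\in\bbF^2$ for each block and each of the two parties. Each party keeps its own copy of the key, as sent or as received.
\item Suppose party $X$ has message $\mu$ at the start of block $j$. For each round $t$ of the earlier blocks, $X$ computes the tag $\theta_t=\alpha\,\Enc(\mu)_t+\beta$, where $(\alpha,\beta)$ is the pair for $(j,X)$ in its copy of the key of round $t$. It sets $\theta_t=0$ for all other $t$, and sends $\ECC(\mu,\theta)$ during its $L$ rounds of the block.
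\item At the end of the block, the receiver lists all \emph{candidates} $(\mu',\theta')$ whose codeword agrees with the received word in at least $\eta L$ positions. A candidate is \emph{valid at} an earlier round $t$ if $\theta'_t=\alpha\,\Enc(\mu')_t+\beta$ for the receiver's copy of that pair. The receiver \emph{accepts} the message of the first candidate that is valid at $N/3$ or more rounds, if there is one.
\end{enumerate}

\noindent\textbf{Layer 2: Entanglement.}
\begin{enumerate}
\item In each of her rounds, Alice prepares $2r$ EPR pairs and sends their second halves. The pairs of block $j$ form \emph{batch} $j$, which has $L$ positions.
\item At the end of block $j$, she performs her side of $\Chk_G$ at each position of batch $j$, with a fresh uniformly random $G$ each time. These Cliffords and her outcomes are the \emph{report} on batch $j$. Her message in every block is the list of all reports so far.
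\item Suppose Bob is not ready and accepts a message. He performs his side of the checks for every batch whose report is new to him. A position \emph{passes} if its syndrome is zero, and a batch passes if at least $m$ of its positions do.

If some batch passes, let $j^*$ be the first, and let $I$ consist of its first $m$ passing positions. Bob performs his side of $\Chk_{G^*}$ on the $rm$ pairs that remain at these positions, and becomes ready. His message in all later blocks consists of $j^*$, $I$ and these outcomes. Until then his message is blank.
\item When Alice first accepts a nonblank message, she performs her side of the same $\Chk_{G^*}$. She finds the label supported on at most $m/10$ positions that has the observed syndrome, if there is one, and corrects the remaining pairs accordingly. She becomes ready.
\end{enumerate}
This leaves $rm/2\ge N(1+2\log|\bbK|)$ \emph{distilled pairs}. For each round $t$, one of them is reserved for teleportation. Another $2\log|\bbK|$ are measured in the computational basis to give a key $(\alpha_t,\beta_t)\in\bbK^2$.

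\medskip\noindent\textbf{Layer 3: Simulation.} Alice starts with $C$ in the state $\ket0$.
\begin{enumerate}
\item A party who is not ready sends $(0,0)$ and records $\bot$ for each incoming symbol. On becoming ready, it carries out all of its past rounds in order, with action $\idle$, and writes the resulting log.
\item A ready party who receives $(z,z')$ in round $t$ records $z$ if $z\in\Gamma$ and $z'=\alpha_tz+\beta_t$. Otherwise it records $\bot$.
\item Suppose that a ready party is about to speak in round $t$ and has made $s$ records. Call $u\in\Sigma^s$ \emph{plausible} if, for every $i\le s$, the $l$-th record equals $\TC(u_{\le l})$ for more than $2\gamma(s-i+1)$ indices $l\in\{i,\dots,s\}$. The first plausible string, if there is one, is the party's \emph{estimate} of the other party's log.
\item With no estimate, the party performs $\idle$. Otherwise it performs the action prescribed by its own log and the estimate. It teleports $C$, extends its log, and sends $(z,\alpha_tz+\beta_t)$, where $z=\TC(\text{its log})$.
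\end{enumerate}
At the end, Alice outputs $A$ and Bob outputs $B$.
\end{framed}

\subsection{Analysis}

Fix a static adversary with set $S$. A round is \emph{clean} if it lies outside $S$. An exchange is clean if both of its rounds are. A block is \emph{good} if it contains at least $\eta L$ clean exchanges.

\subsubsection{Correctness Lemmas}

The first lemma holds for every $S$. It says that a wrong candidate gets little support from the rounds that Eve did not touch.

\begin{lemma}\label{lem:auth}
\begin{enumerate}
\item[(i)] In a good block, the pair $(\mu,\theta)$ that was sent is a candidate, and it is valid at every clean round of the earlier blocks.
\item[(ii)] Except with probability $2^{-7N}$, every candidate whose message differs from the one sent is valid at fewer than $2\eta N$ clean rounds. This holds for all blocks and both directions simultaneously.
\end{enumerate}
\end{lemma}

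\begin{proof}
In a good block the sender has at least $\eta L$ clean rounds, and in a clean round the two copies of the key are equal. This proves (i).

For (ii), fix a block $j$ and a sender $X$. For a clean round $t$, the pair $(\alpha,\beta)$ for $(j,X)$ is uniform and Eve never interacts with it. Until the receiver tests the candidates, it affects the execution only through $\theta_t$. So we may draw $\theta_t$ uniformly, run the protocol until the list of candidates is fixed, and only then draw $\alpha$, independently for each such $t$. A candidate $(\mu',\theta')$ is valid at $t$ exactly when
\[
\theta'_t-\theta_t=\alpha\,\big(\Enc(\mu')_t-\Enc(\mu)_t\big).
\]
If $\mu'\ne\mu$, the last factor vanishes for at most $\eta N$ values of $t$. At the other clean rounds the equation holds independently with probability $1/|\bbF|$. So the candidate is valid at $2\eta N$ or more clean rounds with probability at most $2^N|\bbF|^{-\eta N}\le2^{-9N}$.

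By Lemma~\ref{lem:list} each list has fewer than $2k$ candidates, and there are $2k$ lists. The claim follows since $4k^2\le2N\le2^{2N}$.
\end{proof}

\begin{lemma}\label{lem:distill}
Suppose that at the end of block $j$, both sides of steps 2--4 of Layer 2 are carried out on batch $j$, using the true classical data. If block $j$ is good, the batch passes. For any block, the probability that the batch passes and a Bell measurement of the distilled pairs gives a nonzero label is at most $2^{-19N}$.
\end{lemma}

\begin{proof}
A position sent in a clean round holds perfect EPR pairs and always passes. A good block has at least $m$ such positions.

For the second claim, the event depends only on the syndromes and the final label. So does every decision made along the way: the set $I$ and Alice's correction. Replacing the measurements of each check by Bell measurements, from which we read the $X$-part, therefore leaves its probability unchanged. All the other operations permute the Bell basis. Hence we may assume that the whole batch is measured in the Bell basis before the first check.

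This gives a label at each position, independent of Alice's Cliffords, which are drawn only after the block has ended. Positions with nonzero label pass independently, each with probability at most $2^{-r}$. So more than $m/10$ of them pass with probability at most $2^L2^{-rm/10}\le2^{-19N}$. Otherwise, the label of the $rm$ pairs at $I$ is supported on at most $m/10$ positions. By Lemma~\ref{lem:qgv} Alice identifies it, and her correction makes the final label zero.
\end{proof}

The next lemma is where the constant $\frac13$ enters.

\begin{lemma}\label{lem:time}
Suppose $|S|\le(\frac13-\epsilon)N$. There are good blocks $j_1<j_2<j_3$ such that at least $N/3$ clean rounds precede block $j_1$ and at least $\epsilon T$ clean exchanges follow block $j_3$.
\end{lemma}

\begin{proof}
Let $j_0$ be the first block that is preceded by at least $N/3$ clean rounds. It exists because there are at least $2N/3$ clean rounds and a block has at most $N/3$ rounds. Suppose that $c_0$ clean rounds and $s_0$ rounds of $S$ precede it. By minimality, $c_0\le N/3+2L$.

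Each round of $S$ spoils at most one exchange. So the number of clean exchanges from block $j_0$ onwards is at least
\[
\frac{N-c_0-s_0}{2}-(|S|-s_0)\ \ge\ \frac{N-c_0}{2}-|S|\ \ge\ \epsilon N-L\ =\ (2\epsilon-\eta)T .
\]
The blocks that are not good contain at most $\eta T$ of these in total. The good blocks from $j_0$ onwards therefore contain at least $(2\epsilon-2\eta)T\ge8L$ of them. Let $j_1,j_2,j_3$ be the first three of these good blocks. Together they contain at most $3L=3\eta T$ exchanges, which leaves at least $(2\epsilon-5\eta)T\ge\epsilon T$.
\end{proof}

We turn to Layer 3. Define the potential $\Psi=g-2b$, computed from the true logs.

\begin{lemma}\label{lem:stack}
\begin{enumerate}
\item[(i)] Any action decreases $\Psi$ by at most $2$. A prescribed action other than $\idle$ increases it by at least $1$.
\item[(ii)] If $\Psi>n$, then the product of all operators applied so far to $ABC$ equals $U_n\cdots U_1$ followed by a Pauli on $C$, up to phase.
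\end{enumerate}
\end{lemma}

\begin{proof}
A push increases either $g$ or $b$ by one, and a pop decreases one of them by one. A prescribed action other than $\idle$ decreases $b$ if $b>0$, and increases $g$ if $b=0$. This proves (i).

For (ii), associate an operator with each stack entry $(X,\tau,P)$. Let $c$ be the sum of the signs of the entries of $X$ below it. The operator is $P$, followed by gate $c+1$ of $X$ if $\tau=+$, or by the inverse of gate $c$ if $\tau=-$. We claim that two invariants hold.
\begin{itemize}
\item Each party's counter is the sum of the signs of its entries.
\item Up to phase, the product of all operators applied so far consists of the operators of the stack entries from bottom to top, followed by $F$.
\end{itemize}
Pushes and teleportations preserve both by definition. In a pop, the party's Pauli cancels $F$. Its gate is the inverse of the gate in the top entry, because the two signs are opposite and the counter has the stated value. What remains of that entry is its Pauli $P'$, which is the new frame.

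If $g-2b>n$, the bottom $g$ entries contribute $U_n\cdots U_1$. At that height both counters are at least $\lfloor g/2\rfloor$. So each of the top $b$ entries uses a gate number $c\ge\lfloor g/2\rfloor-b+1$. This gate is some $U_i$ with $i\ge2c-1\ge g-2b>n$, and hence is the identity. These entries and $F$ thus contribute only a Pauli on $C$.
\end{proof}

In the next lemma we suppose that the distilled pairs are perfect and are handed out at the start. We also suppose that the idle rounds of a party who is not yet ready are performed on time. Then every round $t$ has a true tree-code symbol, whether or not it is sent. Call the round \emph{false} if the receiver records something other than this symbol or $\bot$.

\begin{lemma}\label{lem:sim}
In this setting, suppose that at least $\epsilon T$ clean exchanges take place after both parties are ready. Then, except with probability $2^{-7N}$, we have $\Psi>n$ at the end.
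\end{lemma}

\begin{proof}
The key $(\alpha_t,\beta_t)$ is uniform and is used only in round $t$. Eve sees at most the tag of the true symbol. So, given the past, round $t$ is false with probability at most $1/|\bbK|$. Hence there are at most $\nu N$ false rounds, except with probability $2^N|\bbK|^{-\nu N}\le2^{-7N}$. Assume that this bound holds.

We use a covering argument twice. Suppose each index $s$ in some subset of $[T]$ comes with an interval ending at $s$. Take the interval of the largest index, discard the indices it covers, and repeat. This covers the subset by disjoint intervals from the family.

Fix one direction. Call $s$ \emph{suspect} if, after $s$ records, some string other than the true log is plausible. Suppose this string first differs from the true log at position $i$. More than $2\gamma(s-i+1)$ of the records $i,\dots,s$ match its encoding, and by Theorem~\ref{thm:tree} at most $\gamma(s-i+1)$ of these are correct. So more than a $\gamma$ fraction of the interval is false. By the covering argument, the two directions together have at most $\nu N/\gamma$ suspect indices.

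Call $s$ \emph{lagging} if record $s$ is correct but the true log is not plausible after $s$ records. Then $s$ ends an interval in which at most a $2\gamma$ fraction of the records are correct. Every lagging index is itself a correct record. By the covering argument, each direction has at most $2\gamma T$ lagging indices.

Now let $s<T$ be a clean exchange that takes place after both parties are ready. Both of its records are correct. Suppose that $s$ is neither suspect nor lagging in either direction. Then Bob in round $2s$ and Alice in round $2s+1$ both have correct estimates and perform the prescribed actions. If Bob's is $\idle$, the stack is unchanged and Alice's is not $\idle$. So $\Psi$ increases by at least $1$ over these two rounds. These pairs of rounds are disjoint, and there are at least $\epsilon T-1-4\gamma T-\nu N/\gamma$ of them.

The potential can decrease only in a round whose speaker has a wrong estimate. There are at most $\nu N/\gamma$ such rounds, and each costs at most $2$. So at the end,
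\[
\Psi\ \ge\ \epsilon T-1-4\gamma T-\frac{3\nu N}{\gamma}\ =\ \frac{\epsilon T}{2}-1\ >\ n.\qedhere
\]
\end{proof}

\subsubsection{Main Theorem: $1/3$ Resilience}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Protocol 1 has $N=O_\epsilon(n)$ rounds, and the dimension of its symbols depends only on $\epsilon$. By Lemma~\ref{lem:static}, it suffices to prove that the error is at most $2^{-6N}$ against a static adversary with $|S|\le(\frac13-\epsilon)N$. Fix such an adversary and an initial state. We modify the execution twice.

\medskip\noindent\emph{Step 1: perfect authentication.}
Outside the exceptional event of Lemma~\ref{lem:auth}(ii), a candidate with a wrong message is valid at fewer than $|S|+2\eta N\le N/3$ rounds, and is not accepted. Modify the execution so that such candidates are always ignored. This changes the final state by at most $2^{-7N}$ in trace distance. From now on, every accepted message is the one that was sent.

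\medskip\noindent\emph{Step 2: perfect entanglement.}
After block $j$, the registers of batch $j$ are untouched until a party processes them, and that party uses the true data. We may therefore carry out steps 2--4 of Layer 2 on every batch at the end of its own block, and reveal the results to the parties at the times they would have learned them. This does not change the output. In particular, it makes no difference that Bob may use his halves before Alice has corrected hers, since operations on different registers commute.

Next, whenever a batch passes, replace its distilled pairs by fresh EPR pairs. By Lemma~\ref{lem:distill}, the state just before a replacement is within $2^{-19N/2}$ in trace distance of a state that the replacement fixes. So each replacement moves the state by at most $2\cdot2^{-19N/2}$. Over all $k$ batches, the total change is at most $2^{-7N}$.

The parties use only the distilled pairs of batch $j^*$, and they agree on $j^*$. These pairs are now independent of everything else, so we may regard them as handed out at the start. The idle rounds of a party who is not yet ready act only on that party's otherwise untouched registers, so we may regard them as performed on time. We are now in the setting of Lemma~\ref{lem:sim}.

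\medskip\noindent\emph{Step 3: both parties become ready.}
Take $j_1<j_2<j_3$ from Lemma~\ref{lem:time}. Batch $j_1$ passes, by Lemma~\ref{lem:distill}. By Lemma~\ref{lem:auth}(i), Bob accepts Alice's message in block $j_2$. It contains the report on batch $j_1$, so he is ready by the end of that block. In the same way, Alice accepts his message in block $j_3$ and is ready by its end. At least $\epsilon T$ clean exchanges follow.

\medskip\noindent\emph{Step 4: the output.}
Teleporting through a perfect pair is equivalent to applying a uniformly random Pauli to $C$, independent of the state, and handing $C$ over. So the logs can be generated without acting on $ABCR$, and the operations that they specify on $ABC$ can be postponed to the end. By Lemmas~\ref{lem:sim} and~\ref{lem:stack}(ii), except with probability $2^{-7N}$ these operations amount to $U_n\cdots U_1$ followed by a Pauli on $C$. This acts as $U$ on the input once $C$ is discarded. The final state of $ABR$ is therefore within $2^{-7N}$ of the ideal one.

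\medskip
The total error is at most $3\cdot2^{-7N}\le2^{-6N}$.
\end{proof}

\section{Exchanging Classical Strings with $1/2$ Corruption}

A classical input is not lost when it is sent to the wrong party. The receiver can therefore wait until the end and compare all explanations of what he saw.

\begin{proof}[Proof of Theorem~\ref{thm:classical}, construction]
Let $k=\lceil5/\epsilon\rceil$ and $\eta=1/k$. Let $L$ be the least multiple of $k$ with $L\ge n$, and let $N=2kL$. Run only Layer 1, with each party's input as its message in every block, and ignore the rule for accepting. We describe how Bob finds Alice's input $x$; Alice proceeds symmetrically.

Say that a pair $(x',S')$, with $S'\subseteq[N]$ and $|S'|\le(\frac12-\epsilon)N$, \emph{explains} Bob's view if the following hold.
\begin{enumerate}
\item[(a)] Every block that is good with respect to $S'$ has a candidate with message $x'$ that is valid at all rounds of the earlier blocks outside $S'$.
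\item[(b)] Every candidate with a message other than $x'$ is valid at fewer than $2\eta N$ rounds outside $S'$.
\end{enumerate}
Bob outputs $x'$ for any pair that explains his view.

Against a static adversary with set $S$ of size at most $(\frac12-\epsilon)N$, Lemma~\ref{lem:auth} shows that $(x,S)$ explains his view, except with probability $2^{-7N}$. Suppose that $(x',S')$ also does, with $x'\ne x$.

A block that is not good for a set contains more than $(1-\eta)L$ rounds of that set. Since $|S|\le(\frac12-\epsilon)N$, some block is good for $S$. Let $j$ be the last block that is good for $S$ or for $S'$. Let $t_0$ and $t_1$ be the numbers of rounds before and after it, so that $t_0+t_1=(1-\eta)N$.

Apply (a) to a pair for which block $j$ is good, and apply (b) to the other pair. This shows that fewer than $2\eta N$ of the first $t_0$ rounds lie outside $S\cup S'$. After block $j$, each of the two sets contains at least $(1-\eta)t_1/2$ rounds. Hence
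\[
|S|+|S'|\ \ge\ t_0-2\eta N+(1-\eta)t_1\ \ge\ (1-4\eta)N\ >\ (1-2\epsilon)N,
\]
a contradiction.

So both outputs are correct except with probability at most $2^{-6N}$. For each fixed pair of inputs, apply Lemma~\ref{lem:static} with a one-dimensional input space, taking $U$ to prepare the two correct outputs. This gives error at most $2^{-N}$ against general adversaries.
\end{proof}

\section{Impossibility Bounds}\label{sec:imposs}

\subsection{Quantum Inputs}

Swapping two qubits is a protocol of length $3$: swap $A$ with $C$, then $B$ with $C$, and then $A$ with $C$ again.

\begin{proof}[Proof of Theorem~\ref{thm:imposs}]
Let $t=\lceil N/3\rceil$. One of the parties speaks in at most $(N-t)/2\le t$ of the last $N-t$ rounds. By symmetry, suppose it is Alice. Let her qubit be half of an EPR pair with a reference qubit $R_A$, and let Bob's be half of an EPR pair with $R_B$. Consider two static attacks, each on at most $t$ rounds.

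\medskip\noindent\emph{Attack 1.} Eve leaves the first $t$ rounds alone. Afterwards she replaces each of Alice's messages with $\ket0$.

\medskip\noindent\emph{Attack 2.} Eve runs her own copy of Bob, whose input is half of a fresh EPR pair. During the first $t$ rounds she gives Alice's messages to the copy, and delivers the copy's messages to Alice. The real Bob receives $\ket0$ in these rounds, and she keeps what he sends. After round $t$ she leaves the channel alone. She finishes running her copy privately, giving it $\ket0$ in place of each remaining message from Alice. Let $B'$ be its output qubit.

\medskip
The state of $R_AB'$ in Attack 2 is equal to the state of $R_AB$ in Attack 1. Indeed, the two are produced by the same first $t$ rounds, followed by the same operations on Bob's side, and Alice's later operations affect neither.

Let $\lambda$ be the larger of the errors under the two attacks, and let $\Pi_{XY}$ be the projector onto the EPR state of the qubits $X$ and $Y$. In Attack 2, both $\Pi_{R_AB}$ and $\Pi_{R_AB'}$ have expectation at least $1-\lambda$. On the other hand, a direct computation gives $\|\Pi_{R_AB}\Pi_{R_AB'}\|=\frac12$. Any two projectors satisfy $\|\Pi+\Pi'\|\le1+\|\Pi\Pi'\|$. So $2(1-\lambda)\le\frac32$, that is, $\lambda\ge\frac14$.
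\end{proof}

\subsection{Classical Inputs}

\begin{proof}[Proof of Theorem~\ref{thm:classical}, impossibility]
One party speaks in at most $N/2$ rounds. Eve replaces all of that party's messages with $\ket0$. The other party's output is then independent of the first party's input. So for some input it is wrong with probability at least $\frac12$.
\end{proof}

\begin{thebibliography}{LNS{\etalchar{+}}18}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[AG06]{AG06} A.~Ambainis and D.~Gottesman. The minimum distance problem for two-way entanglement purification. \emph{IEEE Trans. Inform. Theory}, 52(2), 2006.

\bibitem[BDS97]{BDS97} C.~H. Bennett, D.~P. DiVincenzo, and J.~A. Smolin. Capacities of quantum erasure channels. \emph{Phys. Rev. Lett.}, 78, 1997.

\bibitem[BDSW96]{BDSW96} C.~H. Bennett, D.~P. DiVincenzo, J.~A. Smolin, and W.~K. Wootters. Mixed-state entanglement and quantum error correction. \emph{Phys. Rev. A}, 54, 1996.

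\bibitem[BGG24]{BGG24} T.~Bergamaschi, L.~Golowich, and S.~Gunn. Approaching the quantum Singleton bound with approximate error correction. In \emph{STOC}, 2024.

\bibitem[BNTTU19]{BNTTU19} G.~Brassard, A.~Nayak, A.~Tapp, D.~Touchette, and F.~Unger. Noisy interactive quantum communication. \emph{SIAM J. Comput.}, 48(4), 2019. Preliminary version in FOCS 2014.

\bibitem[BR11]{BR11} M.~Braverman and A.~Rao. Towards coding for maximum errors in interactive communication. In \emph{STOC}, 2011.

\bibitem[CGS05]{CGS05} C.~Cr\'epeau, D.~Gottesman, and A.~Smith. Approximate quantum error-correcting codes and secret sharing schemes. In \emph{EUROCRYPT}, 2005.

\bibitem[EKS20]{EKS20} K.~Efremenko, G.~Kol, and R.~R. Saxena. Binary interactive error resilience beyond $1/8$. In \emph{FOCS}, 2020.

\bibitem[FGOS15]{FGOS15} M.~Franklin, R.~Gelles, R.~Ostrovsky, and L.~J. Schulman. Optimal coding for streaming authentication and interactive communication. \emph{IEEE Trans. Inform. Theory}, 61(1), 2015.

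\bibitem[GGZ23]{GGZ23} M.~Gupta, V.~Guruswami, and R.~Y. Zhang. Binary error-correcting codes with minimal noiseless feedback. In \emph{STOC}, 2023. arXiv:2212.05673.

\bibitem[GH14]{GH14} M.~Ghaffari and B.~Haeupler. Optimal error rates for interactive coding II: efficiency and list decoding. In \emph{FOCS}, 2014.

\bibitem[GKZ22]{GKZ22} M.~Gupta, Y.~T. Kalai, and R.~Y. Zhang. Interactive error correcting codes over binary erasure channels resilient to $>\frac12$ adversarial corruption. In \emph{STOC}, 2022. arXiv:2111.04181.

\bibitem[KSW08]{KSW08} D.~Kretschmann, D.~Schlingemann, and R.~F. Werner. The information-disturbance tradeoff and the continuity of Stinespring's representation. \emph{IEEE Trans. Inform. Theory}, 54(4), 2008.

\bibitem[Lan04]{Langberg04} M.~Langberg. Private codes or succinct random codes that are (almost) perfect. In \emph{FOCS}, 2004.

\bibitem[LC99]{LC99} H.-K. Lo and H.~F. Chau. Unconditional security of quantum key distribution over arbitrarily long distances. \emph{Science}, 283, 1999.

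\bibitem[LNSTYY18]{LNSTYY18} D.~Leung, A.~Nayak, A.~Shayeghi, D.~Touchette, P.~Yao, and N.~Yu. Capacity approaching coding for low noise interactive quantum communication. In \emph{STOC}, 2018.

\bibitem[LS08]{LS08} D.~Leung and G.~Smith. Communicating over adversarial quantum channels using quantum list codes. \emph{IEEE Trans. Inform. Theory}, 54(2), 2008.

\bibitem[RB89]{RB89} T.~Rabin and M.~Ben-Or. Verifiable secret sharing and multiparty protocols with honest majority. In \emph{STOC}, 1989.

\bibitem[Sch96]{Schulman96} L.~J. Schulman. Coding for interactive communication. \emph{IEEE Trans. Inform. Theory}, 42(6), 1996.

\end{thebibliography}

\end{document}
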